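\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Ex{\mathbb{E}_{x\to v}}
\def\one{\mathbf{1}}
\def\ee{\mathrm{e}}
\DeclareMathOperator{\degen}{degen}

\title{Spanning linear subgraphs and factors in sparse pseudo-random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $n$-vertex $k$-uniform hypergraphs which are $(p,\eps p^\ell,\eps)$-pseudo-random in the sense of H\`an, Han and Morris and have minimum vertex degree $\Omega(pn^{k-1})$, where $\ell\ge1$. We show that they contain every spanning linear hypergraph in which each edge meets at most $\ell$ others, and every one of edge degeneracy at most $\ell/2$.

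For a fixed linear $F$ we show that, as soon as $\ell$ is at least the edge degeneracy of $F$, these conditions force an $F$-factor if and only if they force every vertex to lie in a copy of $F$. For every $F$, this gives $F$-factors with at most half the exponent of H\`an, Han and Morris. For perfect matchings and loose Hamilton cycles we obtain the optimal exponent $\ell=1$.
\end{abstract}

\maketitle

\section{Introduction}

How evenly must the edges of a sparse graph be spread before it has to contain a given spanning subgraph? Following Thomason~\cite{Tho}, call a graph \emph{$(p,\beta)$-jumbled} if $e(A,B)=p|A||B|\pm\beta\sqrt{|A||B|}$ for all vertex sets $A,B$. Suppose that such a graph has $n$ vertices and minimum degree $\Omega(pn)$. If $p$ is constant and $\beta=o(n)$, the Blow-up Lemma~\cite{KSS} provides all spanning subgraphs of bounded degree. For general $p$, Allen, B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP} obtained all spanning subgraphs of maximum degree $\Delta$ when $\beta=o(p^{\max\{4,(3\Delta+1)/2\}}n)$. Morris~\cite{Mor} obtained a $K_r$-factor, $r\ge3$, when $\beta=o(p^{r-1}n)$, and all spanning subgraphs of maximum degree two when $\beta=o(p^2n)$.

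\subsection*{Pseudo-random hypergraphs and linear subgraphs}
Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}, on a set $V$ of $n$ vertices. Write $e(A_1,\dots,A_k)$ for the number of tuples in $A_1\times\dots\times A_k$ that form an edge, and put $\delta(H)=\min_v e(\{v\},V,\dots,V)$. As in~\cite{HHM}, $H$ is \emph{$(p,\alpha,\eps)$-pseudo-random} if
\[
e(A_1,\dots,A_k)=(1\pm\eps)p|A_1|\cdots|A_k|\qquad\text{whenever}\quad|A_1|\cdots|A_k|\ge\alpha n^k.
\]
The sets $A_i\subseteq V$ may overlap. We call $H$ an \emph{$(\ell,c,\eps)$-host} of density $p\in(0,1]$ if it is $(p,\eps p^\ell,\eps)$-pseudo-random and $\delta(H)\ge cpn^{k-1}$. The first condition holds, for instance, if $e(A_1,\dots,A_k)=p\prod|A_i|\pm\beta\prod|A_i|^{1/2}$ for all sets, with $\beta\le\eps^{3/2}p^{\ell/2+1}n^{k/2}$. We say that the exponent $\ell$ \emph{forces} a structure if for every $c>0$ there are $\eps>0$ and $n_0$ such that every $(\ell,c,\eps)$-host on $n>n_0$ vertices contains it, subject to the obvious divisibility condition on $n$.

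The natural subgraphs in this setting are the \emph{linear} ones, in which no two edges share two vertices (see Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}). One example is an \emph{$F$-factor} for linear $F$, that is, a spanning union of disjoint copies of $F$. Another is a \emph{loose Hamilton cycle}, a spanning cyclic sequence of edges in which consecutive edges share one vertex and all other pairs are disjoint. For constant $p$ these were found by Lenz and Mubayi~\cite{LM} and by Lenz, Mubayi and Mycroft~\cite{LMM}, respectively.

H\`an, Han and Morris treated the sparse case. For a linear $F$, let $\Delta'(F)$ be the largest number of other edges met by an edge. Let $\degen(F)$, the \emph{edge degeneracy}, be the least $d$ for which the edges can be ordered so that each meets at most $d$ earlier ones.

\begin{theorem}[\cite{HHM}]\label{thm:HHM}
Let $F$ be a linear $k$-graph. The exponent $\degen(F)$ forces a copy of $F$, and the exponent $\degen(F)+\Delta'(F)+k$ forces an $F$-factor. For $k\ge3$, the exponent $k$ forces a perfect matching and the exponent $k-1$ forces a loose Hamilton cycle.\qed
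\end{theorem}

They proposed the single-copy exponent $\degen(F)$ as a benchmark for factors. They also pointed out that no theorem covering all spanning linear $k$-graphs of bounded degree was available. We know of no later improvement of their exponents for $k\ge3$ in the literature.

\subsection*{Main results}
Our first result is such a theorem, valid at every density. It also gives nearly the number of copies expected in a random $k$-graph.

\begin{theorem}\label{thm:univ}
For all integers $k\ge2$, $\ell\ge1$ and all $c,\gamma\in(0,1)$ there are $\eps>0$ and $n_0$ such that the following holds for $n>n_0$. Let $H$ be an $(\ell,c,\eps)$-host of density $p$ on $n$ vertices, and let $G$ be a linear $k$-graph on $n$ vertices with
\[
\min\{\Delta'(G),\,2\degen(G)\}\le\ell.
\]
Then $H$ contains at least $(1-\gamma)^n\,n!\,p^{e(G)}$ labelled copies of $G$. In particular, it contains $G$.
\end{theorem}

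For $k=2$ this contains the two results of Morris quoted above. For every $k$ it gives perfect matchings at $\ell=1$ and loose Hamilton cycles at $\ell=2$. One further estimate improves the latter.

\begin{theorem}\label{thm:ham}
For every $k\ge3$, the exponent $1$ forces a loose Hamilton cycle.
\end{theorem}

For factors we can go further. An \emph{$F$-cover} is a family of possibly overlapping copies of $F$ which together contain every vertex. For $x\in V(F)$ define $\degen(F,x)$ like $\degen(F)$, but allow only orderings that begin with the edges containing $x$; this rooted parameter is taken from~\cite{HHM}. Put $\degen^*(F)=\min_x\degen(F,x)$.

\begin{theorem}\label{thm:factor}
Let $F$ be a linear $k$-graph with at least one edge, $k\ge2$, and let $\ell\ge\max\{1,\degen(F)\}$ be an integer. Then $\ell$ forces an $F$-factor if and only if it forces an $F$-cover. In particular, the exponent $\max\{1,\degen^*(F)\}$ forces an $F$-factor.
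\end{theorem}

Thus covering is the only possible obstacle at the benchmark exponent. In dense hosts, an equivalence of this kind was proved by Ding, Han, Sun, Wang and Zhou~\cite{DHSWZ}. An edge avoiding $x$ meets at most $k$ edges through $x$, so
\[
\degen(F)\le\degen^*(F)\le\min\{\Delta'(F),\,\degen(F)+k\}.
\]
The two upper bounds add up to the exponent of Theorem~\ref{thm:HHM}, which is therefore at least halved for every $F$. The benchmark itself is attained whenever $\degen^*(F)=\degen(F)\ge1$, for instance for every regular $F$ other than a matching. For the Fano plane the exponent drops from $15$ to $6$. Two questions remain open: whether $\max\{1,\degen(F)\}$ forces an $F$-cover for every $F$, and whether the factor $2$ in Theorem~\ref{thm:univ} can be removed.

The exponents cannot be lowered in general.

\begin{proposition}\label{prop:lower}
No real exponent below $1$ forces a perfect matching, a loose Hamilton cycle, or an $F$-factor for an $F$ without isolated vertices. For $k=2$, no real exponent below $4=\degen(K_4)$ forces a $K_4$-factor.
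\end{proposition}

The second example shows that Morris's condition for jumbled graphs has the right order for $r=4$. For $r\ge4$ this is listed as open in~\cite{AHPT,Mor}.

\subsection{Proof overview and organisation}
We weight the edges of $H$ by a function $\nu=1+q$ of mean about one, and expand the weighted number of embeddings in the error $q$. An expansion of this kind was used for Latin squares by Eberhard, Manners and Mrazovi\'c~\cite{EMM}. In Section~\ref{sec:small} we show that each term is exponentially small in its size. The basic step is the edge-by-edge argument of~\cite{KNRS,HHM}.

There are too many terms to sum in absolute value. In Section~\ref{sec:univ} we write the sum as an integral of a polynomial, in the manner of the classical formulas for rook and matching polynomials~\cite{God}. We then show that this polynomial has no zero in the range that matters. Zero-free regions for permanents were studied by Barvinok~\cite{Bar} when the entries of $q$ are small; here $q$ is unbounded and only its averages are small. Our argument uses recursions of Kirkwood--Salsburg type~\cite{GK}.

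Theorem~\ref{thm:factor} needs a different argument, since only one vertex of $F$ may be usable as a root. In Section~\ref{sec:factor} we repeatedly cover the vertices produced by error terms with actual copies of $F$. If there were no factor, a large quantity would equal a signed sum over long runs of this process, and we show that this sum is tiny. Section~\ref{sec:lower} contains the constructions.

\subsection*{Notation and a weighting of the host}
We write $a\ll b$ if $a$ is chosen sufficiently small in terms of $b$. We omit inessential roundings and assume $c\le1$. Expectations are uniform averages unless stated otherwise. A \emph{test function} is a map $V\to[-1,1]$.

Given a symmetric $\nu\colon V^k\to[0,\infty)$, put $q=\nu-1$ and $\bar\nu=\nu+1$, so that $|q|\le\bar\nu=2+q$. Define
\[
K(v,u)=\EE_{a_3,\dots,a_k}\bar\nu(v,u,a_3,\dots,a_k),\qquad Q(v,u)=K(v,u)-2.
\]
Then $|Q|\le K$. We write $Kh(v)=\EE_uK(v,u)h(u)$, and likewise $Qh$. For $U\subseteq V$ let $\deg_\nu(v;U)=\EE[\nu(v,a_2,\dots,a_k)\prod_{i\ge2}\one_U(a_i)]$.

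\begin{lemma}\label{lem:weights}
Let $\ell\ge1$ and $1/n\ll\eps\ll\zeta\ll c,1/k,1/\ell$. Every $(\ell,c,\eps)$-host of density $p$ has a symmetric weighting $\nu\colon V^k\to[0,2/(cp)]$, supported on edges, such that the following hold for all test functions $h,h_i$.
\begin{itemize}
\item[(W1)] $|\EE\,q(a_1,\dots,a_k)\prod_ih_i(a_i)|\le\zeta(\prod_i\EE|h_i|+p^\ell)$.
\item[(W2)] $|Q1(v)|\le\zeta$, and so $K1(v)\le3$, for all $v$.
\item[(W3)] $K|Qh|(v)\le\zeta$ for all $v$.
\item[(W4)] $K(v,u)\le2\sqrt\zeta\,n$ for all $u,v$.
\item[(W5)] $|\EE\,q(v,a_2,\dots,a_k)\prod_{i\ge2}h_i(a_i)|\le\sqrt\zeta$ for all but at most $2\sqrt\zeta\,pn$ vertices $v$.
\item[(W6)] $\nu\le1/p$ on all tuples avoiding some fixed set of at most $\zeta n$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\alpha=\eps p^\ell$, and let $\nu_0$ equal $1/p$ on edges and $0$ elsewhere. Non-empty sets with $\prod|A_i|<\alpha n^k$ can be enlarged, one vertex at a time, until the product lies in $[\alpha n^k,2\alpha n^k]$. Hence all sets satisfy
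\[
\Big|\EE(\nu_0-1)\prod_i\one_{A_i}\Big|\le\eps\prod_i\frac{|A_i|}n+4\alpha.
\]
Splitting test functions into positive and negative parts and integrating over level sets, we get (W1) for $\nu_0$, with $O_k(\eps)$ in place of $\zeta$.

Let $D$ be the set of $v$ with $e(\{v\},V,\dots,V)\ne(1\pm\eps)pn^{k-1}$. Then $|D|\le2\alpha n$, so at most $2k\eps pn^{k-1}$ tuples in $V^{k-1}$ meet $D$. Put $\nu=\nu_0$ on tuples avoiding $D$, and $\nu=0$ on tuples with at least two entries in $D$. For $v\in D$, give all edges that meet $D$ only in $v$ the same weight, chosen so that $\deg_\nu(v;V)=1$. By the minimum degree condition this weight is at most $2/(cp)$.

Now (W6) is clear, and $|Q1(v)|\le\eps+4k\eps/c$ gives (W2). Moreover $\EE|\nu-\nu_0|=O_k(\alpha)$, so (W1) holds for $\nu$, still with $O_k(\eps)$. Apply this with $h_2=h$, $h_3=\dots=h_k=1$ and the test function $h_1(u)=\frac{cp}3K(v,u)\operatorname{sign}Qh(u)$, for which $\EE|h_1|\le cp$. We obtain $K|Qh|(v)=O_k(\eps/c)$, which gives (W3).

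By (W3) with $h=\one_{\{u\}}$, evaluated at $u$, we have $K(u,v)|K(u,v)-2|\le\zeta n^2$, and (W4) follows. Finally, suppose that $bn$ vertices violate the inequality in (W5). Taking for $h_1$ the appropriate signs on these vertices, (W1) gives $\sqrt\zeta\,b\le\zeta(b+p)$. Hence $b\le2\sqrt\zeta\,p$.
\end{proof}

\section{Counting estimates in pseudo-random hypergraphs}\label{sec:small}

Fix a host and a weighting as in Lemma~\ref{lem:weights}. Let $G$ be a linear $k$-graph on a set $X$, whose elements we call \emph{positions}. Let $\psi\colon X\to V$ be a uniformly random map, and write $\Ex$ for expectation conditional on $\psi(x)=v$. For $S\subseteq E(G)$, let $X_S$ be the set of positions covered by $S$, and put $q_S=\prod_{e\in S}q(\psi(e))$. Define $\nu_S$ and $\bar\nu_S$ likewise. We call $S$ a \emph{star at $x$} if all its edges contain $x$; the empty set is a star. A \emph{product test} is a function $\mathbf h=\prod_{y\in X}h_y(\psi(y))$ in which each $h_y$ is a test function.

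The first part of the following fact is colour-coding~\cite{AYZ}.

\begin{fact}\label{fact:inj}
\textup{(i)} The indicator that $\psi$ is injective on a given set of $s$ positions is a linear combination of product tests, with coefficients of total absolute value at most $\ee^s$.

\textup{(ii)} If $S$ is a star at $x$ and $y\ne y'$, then $\Ex[\bar\nu_S\one_{\psi(y)=\psi(y')}]\le3^{|S|}\cdot2\sqrt\zeta$.
\end{fact}

\begin{proof}
(i) Take a random colouring $\chi\colon V\to[s]$ and independent random signs $z_1,\dots,z_s$. The expectation of $z_1\cdots z_s\prod_yz_{\chi(\psi(y))}$ is the probability that the $s$ images get distinct colours. This is $s!/s^s\ge\ee^{-s}$ if the images are distinct, and $0$ otherwise.

(ii) Given $\psi(x)$, the edges of $S$ are independent, and each contributes at most $3$. If $y,y'$ lie in a common edge of $S$, then $\bar\nu=1$ on that edge whenever $\psi(y)=\psi(y')$, and this event has probability $1/n$. Otherwise use (W4).
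\end{proof}

\subsection{Removing one edge}
\begin{lemma}\label{lem:edge}
Let $e$ be an edge and $S$ a set of at most $\ell$ other edges that meet $e$. Let $g_{e'}\in\{q,\nu,\bar\nu\}$ for $e'\in S$. Fix $\psi$ outside $e$, and let $\EE_e$ be the average over $\psi|_e$. Then every product test satisfies
\[
\Big|\EE_e\Big[q(\psi(e))\,\mathbf h\prod_{e'\in S}g_{e'}(\psi(e'))\Big]\Big|\le\sqrt\zeta\;\EE_e\bar\nu_S.
\]
\end{lemma}

\begin{proof}
By linearity, each $g_{e'}$ depends on only one position of $e$. So $q(\psi(e))$ is multiplied by $k$ functions of one variable each, and the product of their suprema is at most $(3/(cp))^\ell$. By (W1), the left side is at most $\zeta(\EE_e\bar\nu_S+(3/c)^\ell)$. As $\bar\nu_S\ge1$, the lemma follows.
\end{proof}

Call an edge of $S$ \emph{light} if it avoids $x$ and meets at most $\ell$ other edges of $S$. Suppose that $S$ can be reduced to a star at $x$ by repeatedly deleting an edge which is light at that moment. Writing $\bar\nu=2+q$ on each deleted edge, and using Lemma~\ref{lem:edge} and (W2), we obtain
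\begin{equation}\label{eq:mass}
\Ex\bar\nu_S\le3^{|S|}\qquad\text{for all }v.
\end{equation}

\begin{lemma}\label{lem:F}
Let $F$ be a linear $k$-graph on $f$ vertices, and let $\zeta\ll\xi,1/f$.
\begin{itemize}
\item[(i)] If $\degen(F)\le\ell$, then $|\EE[(\nu_{E(F)}-1)\mathbf h]|\le\xi$ for all product tests.
\item[(ii)] If $\degen^*(F)\le\ell$, then $H$ has an $F$-cover.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\degen(F,x)\le\ell$, and let $S$ consist of the edges through $x$. Add the other edges in an order witnessing this bound, writing $\nu=1+q$ each time. Lemma~\ref{lem:edge} and~\eqref{eq:mass} give
\[
\Ex[(\nu_{E(F)}-\nu_S)\mathbf h]=O_f(\sqrt\zeta).
\]
Taking for $x$ a new isolated position proves (i). For (ii), let $\iota$ be the indicator that $\psi$ is injective. Fact~\ref{fact:inj} and (W2) give $\Ex[\nu_{E(F)}\iota]=1+O_f(\sqrt\zeta)>0$ for every $v$.
\end{proof}

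\subsection{Removing many edges}
From now until the end of Section~\ref{sec:univ}, either $G$ is as in Theorem~\ref{thm:univ}, or $\ell=1$ and $G$ is a loose cycle on $n$ vertices. In both cases every position lies in at most $\Delta:=\ell+1$ edges. Put $L=2k\Delta^2(\Delta+1)$. We always write $s=|X_S|$, so $s/k\le|S|\le\Delta s$. Implicit constants depend only on $k$ and $\ell$.

\begin{lemma}\label{lem:cancel}
Let $\zeta\ll\xi$. Suppose that $S\subseteq E(G)$ is not a star at $x$, that $J\subseteq X$ has size at most $\max\{1,s/L\}$, and that $g\colon V^J\to[-1,1]$. Then for all $v$ and all product tests,
\[
\big|\Ex[q_S\,g(\psi|_J)\,\mathbf h]\big|\le\xi^s.
\]
Consequently, the same bound holds without conditioning for every non-empty $S$.
\end{lemma}

\begin{proof}
If $|J|=1$ we can absorb $g$ into $\mathbf h$, so we assume $|J|\le s/L$.

First let $G$ be as in Theorem~\ref{thm:univ}. We claim that every $S$ which is not a star at $x$ has at least $\max\{1,|S|/\Delta-\Delta\}$ light edges. This is clear if $\Delta'(G)\le\ell$. Otherwise $d=\degen(G)\le\ell/2$. Take an ordering witnessing $d$, and let $e$ be the last edge of $S$ avoiding $x$. It meets at most $d$ earlier edges. The later edges of $S$ meeting $e$ all contain $x$, so together with $e$ they intersect pairwise, and there are at most $d$ of them. Thus $e$ is light. Moreover, an edge of $S$ meets on average at most $2d\le\ell$ others. Hence at least $|S|/\Delta$ edges meet at most $\ell$ others, and at most $\Delta$ of these contain $x$. This proves the claim. In particular, \eqref{eq:mass} holds for all edge sets of $G$.

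There are thus at least $s/(k\Delta(\Delta+1))$ light edges, and at most half of them meet $J$. From the others, greedily choose $\Omega(s)$ so that no edge of $S$ meets two of them. Conditional on $\psi$ outside the chosen edges, the expectation factorises, and Lemma~\ref{lem:edge} applies to each factor. By~\eqref{eq:mass} the total is at most $\zeta^{\Omega(s)}3^{|S|}\le\xi^s$.

Now let $G$ be a loose cycle. If $S=E(G)$, absorb the factor of one edge into $g$. This adds at most $k$ positions to $J$ and costs a factor $3/(cp)\le6n^k/c$, which is negligible as $s=n$. So we may assume that $S$ is a disjoint union of paths. Root each path at $x$ if it contains $x$, and at an end vertex otherwise. Choose $\Omega(s)$ edges avoiding $J\cup\{x\}$ so that no edge of $S$ meets two of them.

For a chosen edge $e$, let $e'$ be the preceding edge and $y$ the position shared with the following edge. If there is no following edge, let $y$ be any position of $e$ outside $e'$. If there is no $e'$, omit its factors below. Let $\Theta_e$ be the average over $\psi|_{e-y}$ of $q(\psi(e))q(\psi(e'))$ times the tests on $e-y$. Lemma~\ref{lem:edge}, with a sign function as the test at $y$, gives
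\[
\EE_{\psi(y)}|\Theta_e|\le\sqrt\zeta\;\EE_e\bar\nu(\psi(e')).
\]
Take these averages first, bound all remaining factors in absolute value, and integrate from the ends of the paths towards the roots. Each chosen edge contributes $\sqrt\zeta$, and each other edge at most $3$ by (W2). Again we obtain $\zeta^{\Omega(s)}3^{|S|}$.

For the last statement, choose $x$ outside some edge of $S$ and average over $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:univ} and Theorem~\ref{thm:ham}}\label{sec:univ}

Put $b=1+\gamma/2$, taking $\gamma=1/2$ for Theorem~\ref{thm:ham}, and choose
\[
1/n\ll\eps\ll\zeta\ll\xi\ll\eta\ll\delta\ll\tau\ll\gamma,c,1/k,1/\ell.
\]
Let $\iota_S$ be the indicator that $\psi$ is injective on $X_S$, and define the polynomial
\[
\Xi(\lambda)=\sum_{S\subseteq E(G)}\lambda^{s}\,\EE[q_S\iota_S].
\]

\begin{lemma}\label{lem:zero}
We have $|\Xi(\lambda)|\ge b^{-n}$ for all $\lambda\in[0,20]$.
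\end{lemma}

We first show that the lemma implies both theorems. Since $\Xi(0)=1$, continuity gives $\Xi\ge b^{-n}$ on $[0,20]$. Let $Z$ be the sum of $\nu_{E(G)}$ over all bijections $X\to V$. An injection on $X_S$ extends to $(n-s)!$ bijections, so expanding $\nu=1+q$ gives
\[
Z=\sum_S(n-s)!\,n^s\,\EE[q_S\iota_S]=\int_0^\infty\ee^{-t}t^n\,\Xi(n/t)\,dt.
\]
For $t\le n/20$, Lemma~\ref{lem:cancel} and Fact~\ref{fact:inj} give
\[
|t^n\Xi(n/t)|\le\Big(\frac n{20}\Big)^n\sum_S(20\ee\xi)^s\le\Big(\frac n{20}\Big)^n\big(1+(20\ee\xi)^{1/\Delta}\big)^{\Delta n}\le\Big(\frac n{10}\Big)^n.
\]
Hence $Z\ge b^{-n}(n!-(n/20)^n)-(n/10)^n\ge b^{-n}n!/2$. Only embeddings of $G$ contribute to $Z$, and by (W6) each contributes at most $p^{-e(G)}(2/c)^{\Delta\zeta n}$. So there are at least $(1-\gamma)^nn!\,p^{e(G)}$ embeddings.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Fix $\lambda$. For $Y\subseteq X$ and $B\subseteq V$ let
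\[
\rho(Y,B)=\sum_{S\colon X_S\cap Y=\emptyset}\lambda^s\,\EE\big[q_S\iota_S\one_{B\subseteq\psi(X_S)}\big].
\]
Thus $\rho(\emptyset,\emptyset)=\Xi(\lambda)$ and $\rho(X,\emptyset)=1$. Put
\[
M=\max_{Y,B}\frac{|\rho(Y,B)|}{b^{|Y|}\delta^{|B|}}\ge b^{-n},\qquad R(Y,B)=\frac{\rho(Y,B)}{Mb^{|Y|}\delta^{|B|}}\in[-1,1].
\]
We show that $|R(Y,B)|<1$ unless $Y=B=\emptyset$. Then $|\Xi(\lambda)|=M$, as required. We will use the standard fact that a position is covered by at most $\ee^{O(s)}$ connected edge sets $S$ with $|X_S|=s$.

\begin{claim}
If $|B|>\eta n$, then $|R(Y,B)|<1$.
\end{claim}

\begin{proof}
Only sets with $s\ge|B|$ contribute. By inclusion--exclusion, $\one_{B\subseteq\psi(X_S)}$ is a signed sum of $2^{|B|}\le2^s$ product tests. Hence Lemma~\ref{lem:cancel} and Fact~\ref{fact:inj} give
\[
|\rho(Y,B)|\delta^{-|B|}\le\sum_{S\colon s\ge|B|}(40\ee\xi/\delta)^s\le2^{\Delta n}(40\ee\xi/\delta)^{\eta n}<2^{-n}\le M.\qedhere
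\]
\end{proof}

For the remaining cases we need an estimate without signs. Let $|A|\le\eta n$, and call $v$ \emph{clear} if $K\one_A(v)\le4\eta$. For clear $v$, all $S$ and all $I\subseteq X-x$ we have
\begin{equation}\label{eq:hit}
\Ex\big[\bar\nu_S\one_{\psi(I)\subseteq A}\big]\le3^{|S|}(4\eta)^{|I|/k}\le3^{|S|}\delta^{3|I|}.
\end{equation}
To see this, expand $\bar\nu_S=\sum_{S'\subseteq S}2^{|S\setminus S'|}q_{S'}$, and consider $\Ex[q_{S'}\one_{\psi(I)\subseteq A}]$. Each position in $I\setminus X_{S'}$ contributes a factor at most $\eta$. If $S'$ is not a star at $x$, the rest contributes at most $\xi^{|X_{S'}|}$. If it is a star, its edges are independent. Those meeting $I$ contribute at most $K\one_A(v)\le4\eta$ each, and the others at most $1$ each. This proves~\eqref{eq:hit}. Taking $A=I=\emptyset$, we also see that $\EE|q_S|\le3^{|S|}$.

\begin{claim}
If $Y\ne\emptyset$, then $|R(Y,\emptyset)|<1$.
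\end{claim}

\begin{proof}
Let $x\in Y$. Split the terms of $\rho(Y-x,\emptyset)$ according to the component $S$ covering $x$, if there is one. The images of the other components must avoid $\psi(X_S)$, and we express this by inclusion--exclusion. This gives
\[
\frac{R(Y-x,\emptyset)}b=R(Y,\emptyset)+\sum_S\lambda^sb^{s-1}\sum_{J\subseteq X_S}(-\delta)^{|J|}\,\EE\big[q_S\iota_SR(Y\cup X_S,\psi(J))\big],
\]
where $S$ is connected and $X_S\cap Y=\{x\}$. A term of the inner sum has absolute value at most $(\ee\xi)^s$ if $|J|\le s/L$, and at most $3^{|S|}\delta^{s/L}$ otherwise. Both bounds are at most $\tau^s$. Hence $|R(Y,\emptyset)|\le1/b+O(\tau)<1$.
\end{proof}

\begin{claim}
If $1\le|B|\le\eta n$, then $|R(Y,B)|<1$.
\end{claim}

\begin{proof}
Some $v_0\in B$ has $K\one_B(v_0)\le4\eta$. Otherwise $Q\one_B>2\eta$ on $B$, so $K|Q\one_B|\ge8\eta^2$ on $B$, contrary to (W3). Put $A=B-v_0$, so that $v_0$ is clear. For every $Y\subseteq X$ define a test function by $r_Y(v)=R(Y,A+v)$ for $v\notin A$, and $r_Y=0$ on $A$.

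Let $v\notin A$ be clear. Split the terms of $\rho(Y,A+v)$ according to the position $x$ mapped to $v$, its component $S$, and the set $I$ of positions of $S$ mapped into $A$. Inclusion--exclusion as before gives
\begin{equation}\label{eq:KS}
r_Y(v)=\frac1n\sum_{x}\sum_{S}(\lambda b)^s\sum_{I\subseteq X_S-x}\ \sum_{J\subseteq X_S}(-1)^{|J|}\theta(x,S,I,J).
\end{equation}
Here $S$ is connected, $x\in X_S\subseteq X\setminus Y$, and
\[
\theta=\delta^{|J|-|I|-1}\,\Ex\Big[q_S\,\iota_S\,\one_{X_S\cap\psi^{-1}(A)=I}\;R\big(Y\cup X_S,(A\setminus\psi(I))\cup\psi(J)\big)\Big].
\]
Put $j=|J|+2|I|$. There are three cases.
\begin{itemize}
\item If $j>\max\{1,s/L\}$, then $j-1\ge s/(2L)$, and~\eqref{eq:hit} gives $|\theta|\le3^{|S|}\delta^{j-1}\le\tau^s$.
\item Suppose that $j\le\max\{1,s/L\}$ and $S$ is not a star at $x$. The factor $R$ depends only on $\psi|_{I\cup J}$, and the indicator involving $A$ is a product test. So Lemma~\ref{lem:cancel} and Fact~\ref{fact:inj} give $|\theta|\le(\ee\xi/\delta)^s\le\tau^s$.
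\item Otherwise $S$ is a star at $x$. Then $s\le L$, so $I=\emptyset$ and $|J|\le1$. By Fact~\ref{fact:inj}(ii), and since $v$ is clear, dropping the two indicators changes the expectation by $O(\eta)$. If some edge of $S$ avoids $J-x$, it then contributes the factor $Q1(v)$, and $|\theta|=O(\eta/\delta)\le\tau^s$. The only other possibility is $S=\{e\}$ and $J=\{y\}$ with $y\ne x$. In that case $\theta=Qr_{Y\cup e}(v)+O(\eta)$.
\end{itemize}
Summing in~\eqref{eq:KS}, we obtain for all $Y$ and all clear $v$ that
\begin{equation}\label{eq:linear}
|r_Y(v)|\le\frac{O(1)}n\sum_{e\in E(G)}|Qr_{Y\cup e}(v)|+O(\tau).
\end{equation}
If $v$ is not clear, then $Q\one_A(v)>2\eta$. So~\eqref{eq:linear} holds for every $v$ once we add $|Q\one_A(v)|/\eta$ to its right side. Apply $K$ to this inequality. By (W2) and (W3),
\[
|Qr_Y|\le K|r_Y|=O(\zeta+\tau+\zeta/\eta)=O(\tau)
\]
at every vertex and for every $Y$. Substituting this into~\eqref{eq:linear} at $v_0$ gives $|R(Y,B)|=O(\tau)<1$.
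\end{proof}

The three claims prove the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

Let $F$ have $f$ vertices. The last statement of the theorem follows from the equivalence and Lemma~\ref{lem:F}(ii). Suppose that $\ell$ forces a factor, and let $v$ be a vertex of a host. Delete fewer than $f$ other vertices to make the order divisible by $f$. By (W2) and (W4) what remains is an $(\ell,c/4,2\eps)$-host, so $v$ lies in a copy of $F$.

For the converse, suppose that $\ell$ forces a cover. Choose
\[
1/n\ll\eps\ll\zeta\ll\xi\ll\gamma\ll\eta\ll\sigma\ll c,1/f,1/\ell,
\]
and put $N=\eta n$, $d=(f-1)^2$ and $\kappa=(10f)^{-k}$. In this section implicit constants depend only on $f$. Let $H$ be an $(\ell,c,\eps)$-host with $f\mid n$, and assume for a contradiction that $H$ has no $F$-factor.

\subsection{Preparing the host}
We use two observations repeatedly. By (W5), for each $U$ all but $\xi pn$ vertices $v$ satisfy $\deg_\nu(v;U)=(|U|/n)^{k-1}\pm\xi$. Also, deleting $j$ vertices from $U$ lowers $\deg_\nu(v;U)$ by at most $2kj/(cpn)$. They imply that
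\begin{equation}\label{eq:cover}
\text{if $|U|\ge\sigma n$ and $\deg_\nu(v;U)\ge\sigma$, then $v$ lies in a copy of $F$ inside $U+v$.}
\end{equation}
Indeed, delete from $U$ the at most $\xi pn$ vertices $u$ with $\deg_\nu(u;U)<\sigma^k$. The rest, together with $v$, induces an $(\ell,c\sigma^k/4,(2/\sigma)^k\eps)$-host, which has an $F$-cover.

\begin{claim}\label{cl:reserve}
There are a set $Z$ and disjoint \emph{reserved} copies $F_a$ of $F$, for $a\in Z$, which cover at most $n/2$ vertices and satisfy $V(F_a)\cap Z=\{a\}$. Moreover, for every $v$ and every $Z'$ with $|Z'|\le fpN$, some copy of $F$ consists of $v$ and $f-1$ vertices of $Z\setminus Z'$.
\end{claim}

\begin{proof}
Fix a set $Z_0$ of size $n/(10f)$. All but $\xi pn$ vertices have $\deg_\nu(v;Z_0)\ge3\kappa$. Let $Z_1$ contain each vertex independently with probability $1/(10f)$. Then $\deg_\nu(v;Z_1)$ has mean at least $10\kappa$. By the Efron--Stein inequality its variance is at most $\sum_u(kK(v,u)/n)^2=O(1/(cpn))$. Apply Chebyshev's inequality to the at most $\xi pn$ exceptional vertices, and Markov's inequality to $|Z_1|$. We find a set $Z=Z_0\cup Z_1$ of size at most $3n/(10f)$ with $\deg_\nu(v;Z)\ge3\kappa$ for all $v$.

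Take a maximal family of disjoint copies of $F$, each meeting $Z$ in exactly one vertex. The set $U$ of vertices outside $Z$ and outside these copies has size at least $n/2$. By~\eqref{eq:cover}, each uncovered $a\in Z$ has $\deg_\nu(a;U)<\sigma$. So there are at most $\xi pn$ such vertices, and we delete them from $Z$. Then $\deg_\nu(v;Z\setminus Z')\ge\kappa$ for all $v$ and $Z'$ as in the claim, and~\eqref{eq:cover} applies.
\end{proof}

Partition the vertices outside the reserved copies into $V_0$ and $V_1$, with $n':=|V_0|=(f-1)|V_1|$.

\begin{claim}\label{cl:T}
For each $v\in V$ there is a random object $T_v$, which is either a dummy symbol $\bot$ or an $(f-1)$-subset of $V_1$ forming a copy of $F$ with $v$, such that:
\begin{itemize}
\item[(T1)] $\PP(u\in T_v)=O(1/(cpn))$ for all $u,v$;
\item[(T2)] for each $W\subseteq V$, all but $2\xi pn$ vertices $v$ satisfy
\[\PP(T_v=\bot\text{ or }T_v\cap W\ne\emptyset)=O(|W|/n+\xi).\]
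\end{itemize}
\end{claim}

\begin{proof}
Put $T_v=\bot$ for the at most $\xi pn$ vertices with $\deg_\nu(v;V_1)<2\kappa$. Let $v$ be any other vertex, and let $w\colon V\to[0,\infty)$. The set $D=\{u\colon w(u)>(k/\kappa)Kw(v)\}$ satisfies $|D|/n\le K\one_D(v)\le\kappa/k$. So~\eqref{eq:cover} applies to $U=V_1\setminus D$, and gives an admissible set $T$ with $\sum_{u\in T}w(u)=O(Kw(v))$. By the minimax theorem there is a distribution with $\PP(u\in T_v)=O(K(v,u)/n)$ for all $u$. This gives (T1), and together with (W5) it gives (T2).
\end{proof}

View $\nu_{E(F)}$ as a function on $V^f$. For each coordinate $i$, let $D_i$ be the set of vertices at which its $i$th marginal exceeds $2$. By Lemma~\ref{lem:F}(i), the tuples with $a_i\in D_i$ have mass at most $2\xi$. Setting the function to zero on all these tuples gives a function $\mu\ge0$ whose marginals are at most $2$, and which satisfies $\EE[(\mu-1)\mathbf h]=O(\xi)$ for all product tests. Every injective tuple in its support spans a copy of $F$.

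In variables $z_u$, $u\in V_0$, and with averages over $V_0$, define
\[
m=\EE_uz_u,\qquad P=\EE\,\mu(u_1,\dots,u_f)z_{u_1}\cdots z_{u_f},\qquad P_a=\EE\,\mu(a,u_2,\dots,u_f)z_{u_2}\cdots z_{u_f}
\]
for $a\in V_1$. We index the coefficients of these polynomials, and of their products, by ordered tuples. Thus each slot can be evaluated at its own test function. The coefficients of each polynomial sum to $O(1)$. For every choice of test functions in the slots,
\begin{equation}\label{eq:P}
|P-m^f|=O(\xi),\qquad|P_a-m^{f-1}|\le\sqrt\xi\quad\text{for all but $O(\sqrt\xi\,n)$ vertices }a.
\end{equation}
The second bound follows from $\EE_a|P_a-m^{f-1}|=O(\xi)$.

\subsection{A signed covering process}
Write $z_W=\prod_{u\in W}z_u$. For a polynomial $g$, let $\Lambda(g)$ be the coefficient of $z_{V_0}$ in $g$, multiplied by $n'^{\,n'}/n'!$. Thus $\Lambda(m^{n'})=1$. For a list $W$ of vertices and integers $r,t\ge0$, define the \emph{value}
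\[
\Phi(W,r,t)=\Lambda\Big(z_{W\cap V_0}\,m^rP^t\prod_{a\in V_1\setminus W}P_a\Big),
\]
with the convention that $\Phi=0$ if $W$ has a repeated entry.

\begin{claim}\label{cl:value}
We always have $0\le\Phi(W,r,t)\le\ee^{|W|+N}$. There is a set $W_0\subseteq V_0\cup V_1$, of size at most $f\gamma n$ and divisible by $f$, with $\Phi(W_0,0,0)\ge\ee^{-N}$.
\end{claim}

\begin{proof}
We may assume that the polynomial has degree $n'$, so it has at most $n$ factors $P$ or $P_a$. Write each of them as a power of $m$ plus an error, and expand. A homogeneous $g$ of degree $n'$ satisfies $|\Lambda(g)|\le\ee^n\max|g(z)|$, the maximum being over $z\in\{\pm1\}^{V_0}$. By~\eqref{eq:P}, the terms with at least $\gamma n$ errors therefore contribute at most $\ee^{O(n)}\xi^{\gamma n/4}\le1/2$.

In the other terms, expand the errors into monomials. Their coefficients have total absolute value at most $\sum_{j<\gamma n}\binom nj\ee^{O(j)}\le\ee^{N/2}$. A monomial $g$ of degree $w$ has $\Lambda(gm^{n'-w})\le n'^{\,w}(n'-w)!/n'!\le\ee^w$. Here $w\le|W|+f\gamma n$, and the upper bound follows.

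Now expand $1=\Lambda\big(\prod_{a\in V_1}(P_a+(m^{f-1}-P_a))\big)$ in the same way. The terms with fewer than $\gamma n$ errors sum to at least $1/2$. Their sum is a combination of values $\Phi(W_0,0,0)$, with coefficients of total absolute value at most $\ee^{N/2}$. Each $W_0$ consists of $j<\gamma n$ vertices of $V_1$ and $(f-1)j$ vertices of $V_0$. One of these values is at least $\ee^{-N}$.
\end{proof}

We start from $(W_0,0,0)$ and declare the vertices of $W_0$ to be \emph{holes}. A hole is \emph{pending} until it is covered by a fixed copy of $F$. New holes are always appended to $W$. One step replaces the current state by a weighted sum of states, as follows.

\begin{description}
\item[Merge] If $r\ge f$, decrease $r$ by $f$ and write $m^f=P+(m^f-P)$. The \emph{main} branch increases $t$ by one. Each \emph{error} branch creates an $f$-tuple of holes, and is weighted by its coefficient in $m^f-P$.
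\item[Trial] If $r<f$, let $v$ be the first pending hole. If it has failed fewer than $1/p$ times, draw $T$ with weight $\PP(T_v=T)$. The trial \emph{fails} if $T=\bot$ or $T$ meets $W$, and then nothing else changes. Otherwise fix the copy on $T+v$, append $T$ to $W$, and write
\[\prod_{a\in T}P_a=m^d+\Big(\prod_{a\in T}P_a-m^d\Big).\]
The \emph{main} branch increases $r$ by $d$. Each \emph{error} branch creates a $d$-tuple of holes, the \emph{children} of $v$, and is weighted by its coefficient in the bracket.
\item[Rescue] If $r<f$ and $v$ has failed at least $1/p$ times, fix a copy consisting of $v$ and $f-1$ unused vertices of $Z$. Choose it by a rule depending only on $v$ and on the earlier rescues. The reserved copies of these $f-1$ vertices are dissolved, and their $d$ other vertices become holes.
\end{description}

In each case the value of a state equals the weighted sum of the values of its successors. We stop after $N$ steps, or earlier if $r<f$ and no hole is pending. There are at most $pN$ rescues, so Claim~\ref{cl:reserve} makes each of them possible.

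Since $d\equiv1\pmod f$, the number of pending holes plus $r$ is always divisible by $f$. So an early stop has $r=0$. If its value were non-zero, then $W$ would have no repetitions, and a monomial of $P^t\prod_{a\in V_1\setminus W}P_a$ would give an $F$-factor on $(V_0\cup V_1)\setminus W$. Together with the fixed copies and the remaining reserved copies, this would be an $F$-factor of $H$. Hence early stops have value zero. Call a sequence of $N$ steps a \emph{history}, and let its weight be the product of the weights of its steps. Then
\begin{equation}\label{eq:hist}
\ee^{-N}\le\sum_{\text{histories}}\text{weight}\cdot\text{final value}.
\end{equation}
Throughout, $|W|=O(N)$, so all values are at most $\ee^{O(N)}$. The next two claims contradict~\eqref{eq:hist} and complete the proof.

\begin{claim}
Histories with at least $\sigma N$ failures contribute at most $\ee^{-2N}$ in absolute value.
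\end{claim}

\begin{proof}
Call a failure \emph{unlikely} if, given the state before it, the trial had probability at most $\sqrt\eta$ of failing. In a history of non-zero value the holes are distinct vertices. By (T2), applied to the final list $W$, at most $2\xi pn$ of them have a failure that is not unlikely. Each hole fails at most $2/p$ times, so there are at least $\sigma N/2$ unlikely failures.

At each step the absolute weights of the branches sum to $O(1)$, and those of the unlikely failures sum to at most $\sqrt\eta$. Summing over the possible times of the unlikely failures, we get a total of at most $\ee^{O(N)}\eta^{\sigma N/4}\le\ee^{-2N}$.
\end{proof}

\begin{claim}
Histories with fewer than $\sigma N$ failures contribute at most $\ee^{-2N}$ in absolute value.
\end{claim}

\begin{proof}
Fix the type of each step: main or error merge, main or error trial, failure, or rescue. There are at most $6^N$ choices. The types determine the final $r$, $t$ and $|W|$. They also determine a forest whose nodes are the holes and the error merges, the children of a merge being the holes it creates. Its roots are the initial holes, the holes created by rescues, and the error merges. It remains to sum over the vertices that label the holes and over the drawn sets.

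\smallskip
\emph{Removing the dependence between branches.}
We may drop the condition that a successful set avoids $W$, since a repetition makes the value zero. For a failed set $T\ne\bot$, drawn when the list was $W'$, write
\[
\one_{T\cap W'\ne\emptyset}=\sum_{\emptyset\ne J\subseteq T}(-1)^{|J|+1}\one_{J\subseteq W'}.
\]
Multiply these identities over all failures. Group the terms according to the set $\mathcal M$ of places in $W$ that are occupied by elements of the sets $J$. For lists without repetitions, this expresses the failure conditions as a sum of $\ee^{O(N)}$ functions $g_{\mathcal M}$, where $|\mathcal M|\le f\sigma N$. Each $g_{\mathcal M}$ is bounded by $2^{fN}$ and depends only on the failed draws and the entries of $W$ in $\mathcal M$. Furthermore,
\[
\Phi(W,r,t)=\sum_{Y\subseteq V,\ |Y|=|W|}\Phi(Y,r,t)\;\EE_{z\in\{\pm1\}^V}[z_Yz_W],
\]
where $z_W$ counts entries with multiplicity.

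Fix $\mathcal M$ and $z$. \emph{Mark} a hole if it is a root, if it has a failure, or if it or a vertex of its successful set has a place in $\mathcal M$. There are $O(\sigma N)$ marks. The \emph{marked data} are the labels of the marked holes and all draws made for them. It suffices to show that
\begin{equation}\label{eq:forest}
\sum_{\text{marked data}}\Big|\sum_{\text{other data}}\text{weight}\cdot z_W\Big|\le\ee^{O(N)}\xi^{\Omega(N)}.
\end{equation}
Indeed, the total contribution is then at most $\ee^{O(n)}\xi^{\Omega(N)}\le\ee^{-2N}$.

For a node $x$, let $\|x\|$ be the analogue of the left side of~\eqref{eq:forest} for the subtree at $x$. If $x$ is a hole, we fix its label and take the maximum over labels. Order the trees by their time of creation. The label of a root hole is either prescribed or determined by the marked data of earlier trees. Summing over the trees in reverse order, we can therefore bound the left side of~\eqref{eq:forest} by the product of $\|x\|$ over the roots. By the triangle inequality, $\|x\|$ is always at most $O(1)$ times the product of $\|y\|$ over the children $y$ of $x$. We now find $\Omega(N)$ places where the factor $O(1)$ can be replaced by $O(\sqrt\xi)$.

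\smallskip
\emph{Finding cancellation.}
An \emph{error node} is a node with children. There are at most $d$ merges per successful trial, at most one successful trial per hole, and $O(\sigma N)$ failures, rescues and root holes. As there are $N$ steps, there must be $\Omega(N)$ error nodes.

Call an error node \emph{plain} if it is unmarked and at most one of its children has a mark in its subtree. All but $O(\sigma N)$ error nodes are plain. Hence all but $O(\sigma N)$ plain holes have a plain parent. A \emph{spot} is either a plain merge, or a pair of plain holes one of which is a child of the other. The forest has bounded degree, so it contains $\Omega(N)$ disjoint spots.

Place an arbitrary test function at the top of each subtree hanging from a spot. We claim that the signed sum over the spot is $O(\sqrt\xi)$, whatever the label of its top node. For a merge this is~\eqref{eq:P}. Up to the sign $z_v$, an unmarked error hole maps the functions $h_1,\dots,h_d$ at its children to
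\[
\Gamma(v)=\sum_{T\ne\bot}\PP(T_v=T)\,z_T\Big(\prod_{a\in T}P_a-m^d\Big)(h_1,\dots,h_d).
\]
The bracket is always $O(1)$. By~\eqref{eq:P} it is $O(\sqrt\xi)$ unless $T$ meets a fixed set of size $O(\sqrt\xi\,n)$. By (T2), the lower hole of a spot therefore produces a function which is $O(1)$ everywhere, and $O(\sqrt\xi)$ outside a set of at most $2\xi pn$ vertices.

Now consider the upper hole. The marginals of $\mu$ are at most $2$, so the coefficients of all the $P_a$ with a given vertex in a given slot sum to $O(1)$. By (T1), the absolute weight with which a given child receives a given label is thus $O(1/(cpn))$. The sum over the spot is therefore $O(\sqrt\xi+\xi/c)=O(\sqrt\xi)$, as claimed.

A hanging subtree without marks, with top node $y$, sums to a function of the label of $y$ that is bounded by $\|y\|$. At most one hanging subtree has marks. For that one we take absolute values after fixing the label of its top node, which amounts to choosing a sign function as its test. Hence the top node $x$ of a spot satisfies $\|x\|\le O(\sqrt\xi)\prod_y\|y\|$, where $y$ runs over the tops of the hanging subtrees. Induction from the leaves gives~\eqref{eq:forest}.
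\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Fix $\eps>0$. In both constructions $p$ is an arbitrarily small constant and $n$ is large in terms of $p$.

Let $\Delta$ bound the number of edges at a vertex of the spanning structure. Take a binomial random $k$-graph of density $p$, and disjoint sets $A,B$ with $|B|=\lceil pn\rceil$ and $|A|=\Delta|B|+1$. Replace the edges meeting $A$ by all $k$-sets with exactly one vertex in $A$ and exactly one in $B$. With high probability this changes $O_{k,\Delta}(p^2n^k)$ edges. The result is then $(p,Cp,\eps)$-pseudo-random for some $C=C(k,\Delta,\eps)$, and has minimum degree at least $pn^{k-1}/2$. In a subgraph with at most $\Delta$ edges at each vertex, the edges cover at most $\Delta|B|<|A|$ vertices of $A$. Since $Cp\le\eps p^\ell$ for $\ell<1$ and small $p$, the first statement follows.

Alon~\cite{Alon} constructed triangle-free regular graphs of arbitrarily large order $m$ and density $p=\Theta(m^{-1/3})$, whose non-trivial eigenvalues have absolute value $O(p^2m)$. A balanced blow-up of such a graph on a set $A$ is triangle-free and $(p,O(p^2|A|))$-jumbled. Let $n=4\lceil|A|/(4p)\rceil$. In $G(n,p)$, replace the graph on a set of size $|A|$ by this blow-up. Then take one further vertex $v$ and change its neighbourhood to $A$.

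The random edges and the edges at $v$ contribute $O(\sqrt n)$ to the jumbledness, with high probability. So for large $n$ the graph is $(p,O(p^3n))$-jumbled, and hence $(p,O(p^4/\eps^2),\eps)$-pseudo-random. Its minimum degree is at least $pn/2$, but $v$ lies in no $K_4$.\qed

\end{document}
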